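\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{sectsty}
\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\!\left[\begin{matrix}#3\\#4\end{matrix}\,;\,#5\right]}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\title{\large\bf Moments of Generalized Cauchy $\beta$-Ensembles, continuous-Hahn Polynomials and the Critical Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assiotis, Bedert, Gunes and Soor proved that, in the generalized Cauchy ensemble with $\beta=2$ and real parameter $s>0$, the rescaled moments $\E\Tr(|\bH|^{2k+2}+|\bH|^{2k})$ are continuous-Hahn polynomials in $k$, with all zeros on a vertical line. We find the exact range of this phenomenon among all $\beta>0$ and all complex $s$ with $\Re s>0$. The zeros lie on a vertical line for every matrix size if and only if $s$ is real and either $\beta=2$ or $s=1$. For $s=1$ we obtain continuous-Hahn polynomials at every $\beta$, with critical line $\Re k=-\frac12-\frac1\beta$. For $\beta=2$ we compute the moments for all complex $s$. Both formulae are cases of one theorem, valid for all $\beta>0$ and $\Re s>-\frac12$, on the Mellin transform of the mean square of the characteristic polynomial. We also show that a critical line is recovered for non-real $s$ when powers are replaced by Gegenbauer functions.
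\end{abstract}

\tableofcontents

\section{Introduction}

Cunden, Mezzadri, O'Connell and Simm \cite{CMOS} discovered that the moments of the Gaussian, Laguerre and Jacobi unitary ensembles, viewed as functions of a complex exponent, are hypergeometric orthogonal polynomials up to gamma factors. As a consequence they have a reflection symmetry and their zeros lie on a critical line. Assiotis, Bedert, Gunes and Soor \cite[Theorem 1.1]{ABGS} proved the corresponding theorem for the generalized Cauchy (Hua--Pickrell) ensemble, where continuous-Hahn polynomials appear. Forrester and Rahman \cite{FR} then related it to the symmetric Jacobi ensemble.

The theorem of \cite{ABGS} has two restrictions. First, the parameter $s$ is real, although the ensemble exists for all complex $s$ with $\Re s>-\frac12$, see \cite{NeretinHua,BO}. For non-real $s$, a recurrence for the integer moments is given in \cite[Section 3]{ABGS} and a differential equation for the density in \cite{FR}. Second, the Dyson index is $\beta=2$. For $\beta=1,4$ and real $s$ there are five-term recurrences \cite{FR}. In other classical ensembles with $\beta=1,4$, polynomials of the Askey scheme have been found for certain further linear combinations of moments \cite{CMOS,Rahman}. For general $\beta$, integer moments of the Laguerre and Jacobi ensembles are known as sums over partitions, see \cite{FLD} and the recent work \cite{MS}.

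In this paper we determine exactly how far the two restrictions can be removed, and we prove a version of the theorem which has neither. The starting point is that, at $\beta=2$, the one-point density is a weight times the mean square of a characteristic polynomial. It is this mean square that keeps the hypergeometric structure for all $\beta$ and $s$. We begin with the definitions.

\paragraph{Generalized Cauchy $\beta$-Ensemble.} Let $\beta>0$ and $\Re s>-\frac12$. Throughout the paper,
\[
\theta=\frac\beta2,\qquad \delta=\frac2\beta,\qquad T(x)=1+x^2 .
\]
We write $\E_N^{(\beta,s)}$ for expectation with respect to the probability density on $\R^N$
\begin{equation}\label{ensemble}
\frac1{Z_N(s)}\prod_{j<l}|x_j-x_l|^\beta\prod_{j=1}^N T(x_j)^{-\theta(N-1)-1-\Re s}\,e^{2\Im s\arctan x_j}.
\end{equation}
For $\beta=2$ this is the eigenvalue law of a generalized Cauchy matrix $\bH$. For every $\beta$ we use the notation $\Tr g(\bH)=\sum_jg(x_j)$ and $\det(x-\bH)=\prod_j(x-x_j)$. For $-\frac12<\Re k<\Re s-\frac12$ we set
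\[
\mathsf Q_N(k)=\E_N^{(\beta,s)}\Tr\left(|\bH|^{2k+2}+|\bH|^{2k}\right),\qquad
\mathsf J_N(k)=\frac{\mathsf Q_N(k)}{\Gamma(k+\frac12)\Gamma(\Re s-k-\frac12)} .
\]
We also need the constant
\[
\omega_N=\frac{N(\beta N+4\Re s)}{\beta+4\Re s}.
\]

\paragraph{Continuous-Hahn Polynomials.} We only use the symmetric continuous-Hahn polynomials, that is, those with parameters $(\alpha,\gamma,\alpha,\gamma)$:
\[
S_n(\xi;\alpha,\gamma)=i^n\frac{(2\alpha)_n(\alpha+\gamma)_n}{n!}\,
\hyp32{-n,\ n+2\alpha+2\gamma-1,\ \alpha+i\xi}{2\alpha,\ \alpha+\gamma}{1}.
\]
For $\alpha,\gamma>0$ they are orthogonal on $\R$ for the even weight $|\Gamma(\alpha+i\xi)\Gamma(\gamma+i\xi)|^2$, see \cite[\S9.4]{KLS}. Hence $S_n$ has parity $(-1)^n$ and $n$ simple real zeros.

\medskip
Our first result describes the range of validity of the theorem of \cite{ABGS}.

\begin{thm}\label{thmA}
Let $\beta>0$ and $s\in\C$ with $\Re s>0$.
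\begin{enumerate}
\item[(i)] Suppose that $s$ is real, and that $\beta=2$ or $s=1$. Then, for all $N\geq1$ and with $k=i\xi-\frac12-\frac1\beta$,
\[
\mathsf J_N(k)=\frac{\omega_N\,s}{\sqrt\pi\,\Gamma(s+\frac12)}\cdot
\frac{i^{N-1}(N-1)!}{(\delta+1)_{N-1}(s+\delta+\frac12)_{N-1}}\,
S_{N-1}\!\left(\xi;\tfrac12+\tfrac1\beta,\,s+\tfrac1\beta\right).
\]
Thus $\mathsf J_N(-k-1-\frac2\beta)=(-1)^{N-1}\mathsf J_N(k)$, and all zeros of $\mathsf J_N$ lie on the line $\Re k=-\frac12-\frac1\beta$.
\item[(ii)] For every other pair $(\beta,s)$, one of $\mathsf J_1,\mathsf J_2$ extends to a meromorphic function on $\C$ which has two zeros with different real parts.
\item[(iii)] $\mathsf J_N$ is a polynomial for every $N$ if and only if $s$ is real and at least one of $\frac\beta2$, $s$ is a positive integer.
\end{enumerate}
\end{thm}

The case $\beta=2$ of (i) is \cite[Theorem 1.1]{ABGS}. Part (i) is a consequence of the next theorem, in which $\beta$ and $s$ are arbitrary. Define $a,b\in\R$ by
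\[
a+ib=\delta s,\qquad\text{so that}\qquad 2a+\delta>0 .
\]
For $n\geq0$ let
\begin{equation}\label{defG}
\begin{aligned}
P_n(x)&=\E_n^{(\beta,s+1)}\left[\det(x-\bH)^2\right],\qquad P_0=1,\\
G_n(x)=G_n^{(\beta,s)}(x)&=\frac{(2a+\delta)_n}{(\delta+1)_n}\,T(x)^{-a-n}e^{2b\arctan x}P_n(x).
\end{aligned}
\end{equation}
The expectation is finite because $\Re s>-\frac12$, and $P_n$ is monic of degree $2n$. We consider
\[
\mathsf M_n(k)=\int_\R|x|^{2k}G_n(x)\,dx,\qquad
\mathsf K_n(k)=\frac{\mathsf M_n(k)}{\Gamma(k+\frac12)\Gamma(a-k-\frac12)} .
\]
The integral converges for $-\frac12<\Re k<a-\frac12$. In general we define $\mathsf M_n$ as the sum of the meromorphic continuations of the integrals over $|x|<1$ and $|x|>1$. This makes sense even when the strip is empty. Finally, for $\Re k<a$ put
\begin{align*}
\Phi(k)&=\sum_{l=0}^\infty\frac{(ib)_l(-ib)_l(k+\frac12)_l}{l!\,(\frac12)_l\,\Gamma(a+l)},\\
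\Phi_r(k)&=\sum_{j=0}^r\binom rj\frac{(a-k-\frac12)_j(k+\delta+\frac12)_{r-j}}{(a+\delta)_r}\,\Phi(k-j).
\end{align*}

\begin{thm}\label{thmB}
Let $\beta>0$, $\Re s>-\frac12$ and $n\geq0$. Then, for $\Re k<a$,
\begin{equation}\label{general}
\mathsf K_n(k)=\sum_{r=0}^n\frac{(-n)_r(n+2a+2\delta)_r(-k)_r}{r!\,(\delta+1)_r(a+\delta+\frac12)_r}\,\Phi_r(k).
\end{equation}
If $s$ is real then, with $k=i\xi-\frac12-\frac1\beta$,
\begin{equation}\label{real}
\mathsf K_n(k)=\frac1{\Gamma(a)}\cdot\frac{i^n\,n!}{(\delta+1)_n(a+\delta+\frac12)_n}\,
S_n\!\left(\xi;\tfrac12+\tfrac1\beta,\,\tfrac{2s+1}\beta\right),
\end{equation}
and all zeros of the polynomial $S_n$ lie on $\Re k=-\frac12-\frac1\beta$. If $s$ is not real then $\mathsf K_n$ is not identically zero and has infinitely many real zeros.
\end{thm}

So powers of $|x|$ cannot give a critical line when $s$ is not real. The next theorem identifies test functions which do. It involves the polynomial $\pi_n$ of degree $n$ defined by
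\begin{equation}\label{defpi}
\pi_n\big(\lambda(\lambda+2\delta+1)\big)=\hyp32{-n,\ -\lambda,\ \lambda+2\delta+1}{\delta+1,\ 2a+2\delta}{1}.
\end{equation}
With $\lambda=i\xi-\delta-\frac12$, this is the continuous dual Hahn polynomial in $\xi^2$ with parameters $(\delta+\frac12,\frac12,2a+\delta-\frac12)$, see \cite[\S9.3]{KLS}. It does not depend on $\Im s$.

\begin{thm}\label{thmC}
Let $\beta>0$, $\Re s>-\frac12$ and $n\geq0$, and let $\mathsf Lf=(Tf'-2\delta xf)'$. Then
\begin{equation}\label{operator}
G_n=\pi_n(\mathsf L)\,G_0 .
\end{equation}
Suppose moreover that $|\Re\lambda+\delta+\frac12|<2a+\delta-\frac12$, and let $h$ be any solution on $\R$ of the Gegenbauer equation
\begin{equation}\label{gegenbauer}
(1+x^2)h''+2(1+\delta)xh'=\lambda(\lambda+2\delta+1)h .
\end{equation}
Then
\[
\int_\R h\,G_n\,dx=\pi_n\big(\lambda(\lambda+2\delta+1)\big)\int_\R h\,G_0\,dx .
\]
The polynomial factor is invariant under $\lambda\mapsto-\lambda-2\delta-1$. Whenever the strip above is non-empty, all its zeros lie on $\Re\lambda=-\delta-\frac12$.
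\end{thm}

At $\beta=2$ both theorems are statements about traces, for the whole Hua--Pickrell family.

\begin{cor}\label{corD}
Let $\beta=2$, $\Re s>-\frac12$ and $N\geq1$. Then
\[
\mathsf J_N(k)=\frac{N(N+2\Re s)}{1+2\Re s}\cdot\frac{2^{2\Re s}|\Gamma(s+1)|^2}{\pi\Gamma(2\Re s+1)}\,\mathsf K_{N-1}(k),
\]
with $\mathsf K_{N-1}$ given by \eqref{general} for $\delta=1$ and $a+ib=s$. (For $\Re s\leq0$, the two terms of $\mathsf Q_N$ are continued separately in $k$.) Moreover, if $|\Re\lambda+\frac32|<2\Re s+\frac12$ and $(1+x^2)h''+4xh'=\lambda(\lambda+3)h$, then
\begin{multline*}
\E_N^{(2,s)}\Tr\big[(1+\bH^2)h(\bH)\big]\\
=\frac{N(N+2\Re s)}{1+2\Re s}\,\hyp32{1-N,\ -\lambda,\ \lambda+3}{2,\ 2\Re s+2}{1}\;
\E_1^{(2,s)}\big[(1+x_1^2)h(x_1)\big].
\end{multline*}
\end{cor}

The last ${}_3F_2$ is the polynomial that \cite[Theorem 4.1]{CMOS} attaches to the Laguerre unitary ensemble with parameter $2\Re s$. We do not obtain a formula for $\mathsf Q_N$ at general $N$ unless $\beta=2$ or $s=1$. Also, Theorem \ref{thmA}(ii) concerns $N\le2$; we show failure at every $N$ only for $\beta=2$ and non-real $s$.

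The proof in \cite{ABGS} is based on a difference equation in $k$. We use a recurrence in the matrix size instead. Integration by parts, in the manner of Aomoto \cite{Aomoto} and Kaneko \cite{Kaneko}, gives a partial differential equation for the mean product of two characteristic polynomials. We expand it at the diagonal and identify one of the coefficients with $P_{n-1}$, using Neretin's consistency theorem \cite{NeretinRayleigh}. This gives operators that raise and lower $n$. Their sum is the fixed operator $\mathsf L$, and the resulting recurrence is that of the continuous dual Hahn polynomials. The case $s=1$ of Theorem \ref{thmA} then comes from a rotation of the circle which exchanges the roles of $s$ and $\frac\beta2$. Averages such as $P_n$ also have dual integral representations, see \cite{Dualities,SF}, but we do not use them.

\paragraph{Organisation of the paper.} Section 2 relates $G_n$ to the one-point density. Section 3 establishes the recurrence in the matrix size. In Section 4 we prove Theorems \ref{thmB} and \ref{thmC}, Corollary \ref{corD} and Theorem \ref{thmA}(i). Section 5 contains the proof of Theorem \ref{thmA}(ii) and (iii).

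\section{The Cauchy $\beta$-Ensemble}

We use two known facts. The first is the value of the normalisation constant, see \cite[(2.2a), (2.2b)]{FR} or \cite[Exercises 4.7]{Loggases}:
\begin{equation}\label{selberg}
Z_N(s)=2^{-\theta N(N-1)-2N\Re s}\pi^N\prod_{j=0}^{N-1}
\frac{\Gamma(\theta j+2\Re s+1)\,\Gamma(\theta(j+1)+1)}{|\Gamma(\theta j+s+1)|^2\,\Gamma(\theta+1)} .
\end{equation}
The second is consistency under the Dixon--Anderson kernel. This is \cite[Theorem 1.3]{NeretinRayleigh}, combined with the description of that kernel in \cite[Proposition 4.2.1]{Loggases}; see also \cite{AN}.

\begin{prop}[Neretin]\label{consistency}
Let $(x_1,\dots,x_n)$ have the law \eqref{ensemble} with $N=n$. Let $(\alpha_1,\dots,\alpha_n)$ be an independent Dirichlet vector with all parameters equal to $\theta$. Then the zeros of the monic polynomial $\sum_j\alpha_j\prod_{l\neq j}(x-x_l)$, in random order, have the law \eqref{ensemble} with $N=n-1$ and the same $\beta$ and $s$.
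\end{prop}

Let $\rho_N$ be the one-point density of \eqref{ensemble}, of total mass $N$, and let $f_N=T\rho_N$. Thus $\mathsf Q_N(k)=\int|x|^{2k}f_N(x)\,dx$. Under the substitution $x_j=\tan u_j$, with $|u_j|<\frac\pi2$, the density \eqref{ensemble} becomes
\[
\frac1{Z_N(s)}\,\Delta(\mathbf u)\prod_j(\cos u_j)^{2\Re s}e^{2u_j\Im s},\qquad
\Delta(\mathbf u)=\prod_{j<l}|\sin(u_j-u_l)|^\beta .
\]
Hence, with $n=N-1$ and $x=\tan u$,
\begin{equation}\label{fN}
\begin{aligned}
f_N(x)&=\frac N{Z_N(s)}(\cos u)^{2\Re s}e^{2u\Im s}g_n(u),\\
g_n(u)&=\int\Delta(\mathbf u)\prod_{j=1}^n|\sin(u-u_j)|^\beta(\cos u_j)^{2\Re s}e^{2u_j\Im s}\,du_j .
\end{aligned}
\end{equation}
In the same variables,
\begin{equation}\label{Pcircle}
\frac{P_n(x)}{T(x)^n}=\frac1{Z_n(s+1)}\int\Delta(\mathbf u)\prod_{j=1}^n\sin^2(u-u_j)(\cos u_j)^{2\Re s}e^{2u_j\Im s}\,du_j .
\end{equation}

\begin{prop}\label{density}
If $\beta=2$ and $\Re s>-\frac12$, then $f_N=\omega_NG_{N-1}^{(2,s)}/Z_1(s)$. If $s=1$ and $\beta>0$, then $f_N=\omega_NG_{N-1}^{(\beta,\beta/2)}/Z_1(1)$. In both cases the parameters $a,b$ of $G_{N-1}$ satisfy $a+ib=s$.
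\end{prop}

\begin{proof}
For $\beta=2$, the integrals in \eqref{fN} and \eqref{Pcircle} coincide. For real $s$, the integrand of $g_n$ extends $\pi$-periodically on writing $|\cos u_j|$. The substitution $u_j=u+\frac\pi2-v_j$ then gives
\begin{equation}\label{rotation}
g_n(u)=\int\Delta(\mathbf v)\prod_{j=1}^n|\sin(u-v_j)|^{2s}|\cos v_j|^{2\theta}\,dv_j .
\end{equation}
For $s=1$ this is the integral in \eqref{Pcircle} with parameter $\theta$, for which $a=\delta\theta=1$. In both cases we conclude that
\[
f_N=c_N\frac{(\delta+1)_n}{(2a+\delta)_n}\,G_n,\qquad c_N=\frac{NZ_{N-1}(s+\theta)}{Z_N(s)} .
\]
By \eqref{selberg},
\[
c_N\,Z_1(s)=\frac{N\,\Gamma(\theta+1)\Gamma(\theta N+2\Re s+1)}{\Gamma(\theta N+1)\Gamma(\theta+2\Re s+1)} .
\]
For $\beta=2$ this equals $(2a+2)_n/n!$, and it is multiplied by $(2)_n/(2a+1)_n$. For $s=1$ it equals $\frac{N(\theta N+1)(\theta N+2)}{(\theta+1)(\theta+2)}$, and it is multiplied by $\frac{(\delta+1)_n}{(\delta+2)_n}=\frac{\theta+1}{\theta N+1}$. In both cases the product is $\omega_N$.
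\end{proof}

\section{The recurrence in the matrix size}

In this section $\beta>0$ and $\Re s>-\frac12$ are arbitrary. We write
\[
\ell_n(x)=b-(n+a)x,\qquad u_n=(n+\delta+1)(n+2a+2\delta),\qquad d_n=n(n+2a+\delta-1).
\]
The first lemma is the analogue, for the Cauchy weight and two variables, of Kaneko's equations \cite{Kaneko}.

\begin{lem}\label{pde}
Let $n\geq1$, $m=n-1+\delta+a$, $q(x)=\det(x-\bH)$ and $\Psi(x,y)=\E_n^{(\beta,s+1)}[q(x)q(y)]$. Then
\begin{equation}\label{PDE}
T(x)\Psi_{xx}+2(b-mx)\Psi_x+\delta\,\frac{T(x)\Psi_x-T(y)\Psi_y}{x-y}+n(m+a)\Psi=0 .
\end{equation}
\end{lem}

\begin{proof}
Fix real $x\neq y$, and note that $q(x)/(x-x_j)$ does not depend on $x_j$. Multiply $T(x_j)q(x)q(y)/(x-x_j)$ by the density \eqref{ensemble} with parameter $s+1$. The product is absolutely continuous in $x_j$ and is $O(|x_j|^{-1-2\Re s})$ at infinity. So its $x_j$-derivative has integral zero. Summing over $j$, we get
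\[
\E_n^{(\beta,s+1)}\big[q(x)q(y)\,(\theta\Sigma_1+\theta\Sigma_2-\Sigma_3)\big]=0,
\]
where partial fractions give
\begin{align*}
\Sigma_1&=2\sum_j\frac{b-mx_j}{x-x_j}=2(b-mx)\frac{q'(x)}{q(x)}+2mn,\\
\Sigma_2&=2\sum_{j\neq l}\frac{T(x_j)}{(x-x_j)(x_j-x_l)}=T(x)\frac{q''(x)}{q(x)}-n(n-1),\\
\Sigma_3&=\sum_j\frac{T(x_j)}{(x-x_j)(y-x_j)}
=n-\frac1{x-y}\left(T(x)\frac{q'(x)}{q(x)}-T(y)\frac{q'(y)}{q(y)}\right).
\end{align*}
Now divide by $\theta$ and use $2m-(n-1)-\delta=m+a$.
\end{proof}

\begin{lem}\label{two}
For $n\geq1$,
\begin{align}
n(n+\delta)\,TP_{n-1}&=\tfrac12TP_n''+\ell_{n-1}P_n'+n(n-1+2a+\delta)P_n,\label{L}\\
(n-1+2a+2\delta)P_n'&=-n\big[TP_{n-1}'+4(\ell_{n-1}-\delta x)P_{n-1}\big].\label{M}
\end{align}
\end{lem}

\begin{proof}
Write $P=P_n$ and $\ell=\ell_{n-1}=b-(m-\delta)x$. Since $\Psi$ is a symmetric polynomial,
\[
\Psi(x+v,x-v)=P(x)+R(x)v^2+O(v^4)
\]
for a polynomial $R$. At the point $(x+v,x-v)$ we have, up to $O(v^2)$,
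\[
\Psi_x=\tfrac12P'+vR,\qquad\Psi_{xx}=\tfrac14P''+\tfrac12R+vR',\qquad\Psi_{xy}=\tfrac14P''-\tfrac12R .
\]
The quotient in \eqref{PDE} is even in $v$, and it equals $xP'+TR$ at $v=0$. Put
\[
Y=\tfrac14P''+(\delta+\tfrac12)R,\qquad U=\tfrac14P''-(\delta+\tfrac12)R .
\]
The coefficients of $v^0$ and $v^1$ in \eqref{PDE} are then
\begin{align}
TY+\ell P'+n(m+a)P&=0,\label{E0}\\
TR'+\big(2b-(2m-1)x\big)R+\tfrac12xP''-mP'&=0.\label{E1}
\end{align}

Next we identify $U$. The Dirichlet vector of Proposition \ref{consistency} has $\E\alpha_j^2=\frac{\theta+1}{n(n\theta+1)}$ and $\E\alpha_j\alpha_l=\frac{\theta}{n(n\theta+1)}$ for $j\neq l$. That proposition, with parameter $s+1$, therefore gives
\[
n(n\theta+1)P_{n-1}=\E_n^{(\beta,s+1)}\big[(\theta+1)q'^2-qq''\big]
=\big((\theta+1)\Psi_{xy}-\Psi_{xx}\big)(x,x)=\theta U .
\]
Thus $U=n(n+\delta)P_{n-1}$. As $Y=\frac12P''-U$, equation \eqref{E0} is \eqref{L}.

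Multiply \eqref{E1} by $2\delta+1$, and use $(2\delta+1)R=Y-U$ and $\frac12P''=Y+U$. This gives
\[
(TY)'+2\ell Y-TU'+(4\delta x-2\ell)U-(2\delta+1)mP'=0 .
\]
The derivative of \eqref{E0} is $(TY)'=-2\ell(Y+U)+\big(m-\delta-n(m+a)\big)P'$. Hence
\[
TU'+4(\ell-\delta x)U+\big(n(m+a)+\delta(2m+1)\big)P'=0 .
\]
The last coefficient equals $(n+\delta)(n-1+2a+2\delta)$, and \eqref{M} follows.
\end{proof}

We can now prove the key proposition.

\begin{prop}\label{ladder}
For $n\geq0$, with $G_{-1}=0$,
\begin{align}
d_n(G_{n-1}-G_n)&=\big(\tfrac12TG_n'-\ell_nG_n\big)',\label{down}\\
u_n(G_{n+1}-G_n)&=\big(\tfrac12TG_n'+(\ell_n-2\delta x)G_n\big)'.\label{up}
\end{align}
Consequently,
\begin{equation}\label{three}
\mathsf LG_n=u_nG_{n+1}-(u_n+d_n)G_n+d_nG_{n-1}.
\end{equation}
\end{prop}

\begin{proof}
Write $\ell=\ell_n$, $W_n=T^{-a-n}e^{2b\arctan x}$ and $F_n=W_nP_n$. Since $W_n'=2\ell W_n/T$,
\begin{equation}\label{gauge}
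\begin{aligned}
W_nP_n'&=F_n'-\frac{2\ell}TF_n,\\
W_nP_n''&=F_n''-\frac{4\ell}TF_n'+\left(\frac{4\ell(\ell+x)}{T^2}+\frac{2(n+a)}T\right)F_n .
\end{aligned}
\end{equation}
Multiply \eqref{L} by $W_n$ and use $\ell_{n-1}=\ell+x$. The terms containing $1/T$ cancel, and we obtain
\begin{equation}\label{downF}
n(n+\delta)F_{n-1}=\tfrac12TF_n''+(x-\ell)F_n'+(d_n+n+a)F_n .
\end{equation}
This also holds for $n=0$, because $\frac12TF_0'=\ell_0F_0$.

Now take \eqref{L} at level $n+1$, and eliminate $P_{n+1}'$ and $P_{n+1}''$ by means of \eqref{M} at level $n+1$ and its derivative. With $K=n+2a+2\delta$, the result is
\begin{multline*}
K(n+2a+\delta)\frac{P_{n+1}}T=\tfrac12TP_n''+\big(3\ell+(1-2\delta)x\big)P_n'\\
+\left(K(n+\delta)-n+\frac{4\ell(\ell-\delta x)}T\right)P_n .
\end{multline*}
Multiply by $W_n$ and use \eqref{gauge}. The terms containing $1/T$ cancel again, and
\begin{multline}\label{upF}
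K(n+2a+\delta)F_{n+1}=\tfrac12TF_n''+\big(\ell+(1-2\delta)x\big)F_n'\\
+\big(u_n-n-a-2\delta\big)F_n .
\end{multline}
On substituting $F_n=\frac{(\delta+1)_n}{(2a+\delta)_n}G_n$, equations \eqref{downF} and \eqref{upF} become \eqref{down} and \eqref{up}. Their sum is \eqref{three}.
\end{proof}

\section{Proof of the main results}

We begin with two expressions for the polynomials that solve \eqref{three}.

\begin{lem}\label{wilson}
The polynomials \eqref{defpi} satisfy $\pi_0=1$ and
\begin{equation}\label{pirec}
z\pi_n(z)=u_n\pi_{n+1}(z)-(u_n+d_n)\pi_n(z)+d_n\pi_{n-1}(z).
\end{equation}
Moreover,
\begin{equation}\label{piW}
\pi_n(z)=\sum_{r=0}^n\frac{(-n)_r(n+2a+2\delta)_r}{r!\,(\delta+1)_r(a+\delta)_r(a+\delta+\frac12)_r}
\prod_{l=0}^{r-1}\Big(l\big(l+\delta+\tfrac12\big)-\frac z4\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $p=\delta+\frac12$, $p'=2a+\delta-\frac12$ and $z=-p^2-\xi^2$. Equation \eqref{pirec} is the recurrence \cite[(9.3.4)]{KLS} for the continuous dual Hahn polynomials with parameters $(p,\frac12,p')$. The right side of \eqref{piW} is the normalised Wilson polynomial in $\xi^2/4$ with parameters $(\frac p2,\frac{p+1}2,\frac{p'}2,\frac{p'+1}2)$. In its recurrence \cite[(9.1.4)]{KLS} the spectral variable is $z/4$, and the coefficients are
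\begin{align*}
\frac{(n+2a+2\delta)(n+\delta+1)(n+a+\delta)(n+a+\delta+\frac12)}{(2n+2a+2\delta)(2n+2a+2\delta+1)}&=\frac{u_n}4,\\
\frac{n(n+a+\delta-\frac12)(n+a+\delta)(n+2a+\delta-1)}{(2n+2a+2\delta-1)(2n+2a+2\delta)}&=\frac{d_n}4 .
\end{align*}
So the two families satisfy the same recurrence. Since $u_n>0$ and $d_0=0$, they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Identity \eqref{operator} follows by induction from \eqref{three} and \eqref{pirec}.

Equation \eqref{gegenbauer} has a regular singular point at infinity, with growth exponents $\lambda$ and $-\lambda-2\delta-1$. By hypothesis both have real part less than $2a-1$. Hence $h=O(|x|^{2a-1-\varepsilon})$ and $h'=O(|x|^{2a-2-\varepsilon})$ for some $\varepsilon>0$. The $j$-th derivative of $G_n$ is $O(|x|^{-2a-j})$. We may therefore integrate by parts twice, with no boundary terms:
\[
\int h\,\mathsf LG_n=\int\big((Th')'+2\delta xh'\big)G_n=\lambda(\lambda+2\delta+1)\int h\,G_n .
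\]
By \eqref{three}, the numbers $\int hG_n$ satisfy \eqref{pirec} with $z=\lambda(\lambda+2\delta+1)$. This proves the product formula.

The symmetry is clear. If the strip is non-empty, the three parameters of the continuous dual Hahn polynomials are positive. They are then orthogonal for a positive weight on $\xi>0$ \cite[\S9.3]{KLS}, so all their zeros have $\xi^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $F$ be $G_0$ times a rational function with no real poles. Then $F$ is analytic at $0$, and $|x|^{2a}F$ is a convergent Laurent series in $1/x$ near each of $\pm\infty$. So the integrals of $|x|^{2k}F$ over $|x|<1$ and $|x|>1$ both continue meromorphically in $k$. Denote their sum by $\mathcal MF(k)$. Integrate by parts in the first integral for large $\Re k$, and in the second for large $-\Re k$. The boundary terms at $\pm1$ cancel, and we find
\begin{equation}\label{mellinL}
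\tfrac14\mathcal M[\mathsf LF](k)=k\big(k+\delta+\tfrac12\big)\mathcal MF(k)+k\big(k-\tfrac12\big)\mathcal MF(k-1).
\end{equation}

\emph{The case $n=0$.} The even part of $G_0$ is $T^{-a}\cosh(2b\arctan x)$, and
\[
\cosh(2b\arctan x)=\hyp21{ib,\ -ib}{\frac12}{\frac{x^2}{1+x^2}} .
\]
For $-\frac12<\Re k<a-\frac12$ we integrate this series term by term, using
\begin{equation}\label{beta}
\int_\R|x|^{2k}T^{-a}\Big(\frac{x^2}{T}\Big)^ldx=\frac{\Gamma(k+l+\frac12)\Gamma(a-k-\frac12)}{\Gamma(a+l)} .
\end{equation}
This gives $\mathsf K_0=\Phi$. For fixed $b$, both sides are meromorphic in $(a,k)\in\C^2$ on the region $\Re k<\Re a$, since the terms of $\Phi$ are $O(l^{\Re(k-a)-1})$. The identity therefore holds throughout that region.

\emph{The general formula.} Put $p=\delta+\frac12$, and define $y_r$ by
\[
\mathcal M\left[\prod_{l=0}^{r-1}\Big(l(l+p)-\frac{\mathsf L}4\Big)G_0\right](k)
=(-k)_r\,\Gamma(k+\tfrac12)\Gamma(a-k-\tfrac12)\,y_r(k).
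\]
Then $y_0=\Phi$. Since $r(r+p)-k(k+p)=(r-k)(r+k+p)$, equation \eqref{mellinL} gives
\[
y_{r+1}(k)=(r+k+p)\,y_r(k)+\big(a-k-\tfrac12\big)\,y_r(k-1).
\]
Induction on $r$, using
\[
\binom rj(r+k+p)+\binom r{j-1}(k+p-1)=\binom{r+1}j(k+p+r-j),
\]
shows that $y_r=(a+\delta)_r\Phi_r$. Together with \eqref{operator} and \eqref{piW}, this proves \eqref{general}.

\emph{Real $s$.} Here $b=0$ and $\Phi=1/\Gamma(a)$. By the Chu--Vandermonde identity, $\Phi_r=1/\Gamma(a)$ for all $r$. Thus
\[
\mathsf K_n(k)=\frac1{\Gamma(a)}\,\hyp32{-n,\ n+2a+2\delta,\ -k}{\delta+1,\ a+\delta+\frac12}{1}.
\]
Take $\alpha=\frac{1+\delta}2$ and $\gamma=a+\frac\delta2=\frac{2s+1}\beta$, which are both positive. Then $-k=\alpha-i\xi$, and \eqref{real} follows from the parity of $S_n$. The zeros of $S_n$ are real in $\xi$, which gives the critical line.

\emph{Non-real $s$.} The function $\mathsf K_n$ is real and analytic on $(-\infty,a-\frac12)$. Let $\varphi_j$ be the coefficient of $x^{2j}$ in the Taylor series of $G_n$ at $0$. For integers $j\geq0$ with $j>-a$, the residue of $\mathsf M_n$ at $k=-j-\frac12$ is $\varphi_j$. Hence
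\[
\mathsf K_n\big(-j-\tfrac12\big)=\frac{j!}{\Gamma(a+j)}\,(-1)^j\varphi_j .
\]
It suffices to show that $(-1)^j\varphi_j$ takes both signs infinitely often. For $0<t<1$,
\[
\sum_{j\geq0}(-1)^j\varphi_jt^{2j}=\Re G_n(it)
=\frac{(2a+\delta)_n}{(\delta+1)_n}\,\frac{\Re\big(e^{2ib\operatorname{artanh}t}P_n(it)\big)}{(1-t^2)^{a+n}} .
\]
As $t\uparrow1$, the argument of $P_n(it)$ has a limit, while $|b|\operatorname{artanh}t\to\infty$. So this function changes sign infinitely often on $(0,1)$. If its coefficients were eventually all non-negative or all non-positive, then it would either be a polynomial or have a derivative of some order with no zero in $(0,1)$. By Rolle's theorem it would change sign only finitely often, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD} and Theorem \ref{thmA}(i)]
In both cases Proposition \ref{density} gives $\mathsf J_N=\omega_N\mathsf K_{N-1}/Z_1(s)$, with $a+ib=s$. The corollary follows from \eqref{selberg} and Theorems \ref{thmB} and \ref{thmC}.

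For Theorem \ref{thmA}(i), apply \eqref{real} to $G_{N-1}^{(2,s)}$ or to $G_{N-1}^{(\beta,\beta/2)}$. The second parameter of the continuous-Hahn polynomial is $a+\frac\delta2=s+\frac1\beta$. Finally, $Z_1(s)\Gamma(s)=\sqrt\pi\,\Gamma(s+\frac12)/s$ for real $s$.
\end{proof}

\begin{rmk}
The operator $\mathsf L$ preserves parity, so \eqref{mellinL} also holds when $|x|^{2k}$ is replaced by $\operatorname{sgn}(x)|x|^{2k}$. Formula \eqref{general} therefore extends to these signed moments, with $\Phi$ replaced by the corresponding function at $n=0$. At $\beta=2$ this gives the odd moments as well as the even ones. It thus solves the recurrence for complex $s$ found in \cite[Section 3]{ABGS}.
\end{rmk}

\section{Absence of a critical line for other parameters}

It remains to prove parts (ii) and (iii) of Theorem \ref{thmA}. The ensemble with $N=1$ does not depend on $\beta$. So if $s$ is not real, Theorem \ref{thmB} with $\beta=2$ and $n=0$ shows that $\mathsf J_1$ is a non-zero meromorphic function with infinitely many real zeros. This settles (ii) and (iii) for non-real $s$.

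From now on $s>0$ is real. We put $\kappa=k+\frac12$ and
\[
\sigma=2s+\theta-\tfrac12,\qquad A(\kappa)=(\kappa-\tfrac12)(\kappa-s),\qquad C(\kappa)=\kappa(\kappa-\sigma).
\]

\begin{lem}\label{Ntwo}
$\mathsf J_2(k)$ is a positive multiple of
\[
J(\kappa)=\sum_{j\geq0}t_j(\kappa)_j,\qquad t_j=\frac{(-\theta)_j(-s)_j}{j!\,(\frac12)_j(s)_j}.
\]
The series converges for $\Re\kappa<\sigma+1$, and for $\Re\kappa<\sigma$ it satisfies
\begin{equation}\label{diffJ}
C(\kappa)\big(J(\kappa+1)-J(\kappa)\big)-A(\kappa)\big(J(\kappa)-J(\kappa-1)\big)+\theta sJ(\kappa)=0 .
\end{equation}
\end{lem}

\begin{proof}
The function $g=g_1$ in \eqref{fN} is the $\pi$-periodic convolution of $|\sin u|^{2\theta}$ and $|\cos u|^{2s}$. By Cauchy's beta integral, its Fourier coefficient $\hat g_j$ at $e^{2iju}$ is proportional to
\[
\frac{(-1)^j}{\Gamma(1+s+j)\Gamma(1+s-j)\Gamma(1+\theta+j)\Gamma(1+\theta-j)} .
\]
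Hence $(j+1+s)(j+1+\theta)\hat g_{j+1}=-(j-s)(j-\theta)\hat g_j$ for all integers $j$. This says that
\[
\cos u\,(g''-4s\theta g)+2(s+\theta)\sin u\;g'=0
\]
in the sense of distributions, and so in the classical sense for $|u|<\frac\pi2$. In the variable $\sin^2u$ this is the hypergeometric equation. Since $g$ is even,
\[
g(u)=g(0)\,\hyp21{-\theta,\ -s}{\frac12}{\sin^2u}.
\]
This series converges absolutely at $\sin^2u=1$. Integrating it term by term with \eqref{beta} gives the formula for $\mathsf J_2$.

If the series for $J$ does not terminate then, locally uniformly in $\kappa$,
\begin{equation}\label{asy}
t_j(\kappa)_j=\frac{\Gamma(\frac12)\Gamma(s)}{\Gamma(-\theta)\Gamma(-s)\Gamma(\kappa)}\,j^{\kappa-\sigma-2}+O\big(j^{\Re\kappa-\sigma-3}\big).
\end{equation}
This gives the region of convergence. The operator on the left of \eqref{diffJ} sends $(\kappa)_j$ to
\[
(j-\theta)(j-s)(\kappa)_j-j\big(j-\tfrac12\big)(s+j-1)(\kappa)_{j-1}.
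\]
On the partial sum over $j\leq L$ it therefore telescopes to $(L-\theta)(L-s)t_L(\kappa)_L$. This tends to $0$ when $\Re\kappa<\sigma$.
\end{proof}

\begin{lem}\label{nonpoly}
If neither $\theta$ nor $s$ is an integer, then $J$ extends meromorphically to $\C$. It has a pole, and it has at least two distinct real zeros.
\end{lem}

\begin{proof}
By \eqref{asy}, $J$ continues to $\Re\kappa<\sigma+2$ with a single pole. This pole is simple and lies at $\sigma+1>0$. Equation \eqref{diffJ} then continues $J$ to $\C$, with at most simple poles at the points $\sigma+1+j$, $j\geq0$, and no others.

Let $R_j$ be the residue at $\sigma+1+j$ divided by the residue at $\sigma+1$, so that $R_{-1}=0$ and $R_0=1$. Taking residues in \eqref{diffJ} gives
\[
C_j(R_{j+1}-R_j)=A_j(R_j-R_{j-1})-\theta sR_j,
\]
where
\[
A_j=(2s+\theta+j)(s+\theta+\tfrac12+j),\qquad C_j=(j+1)(2s+\theta+\tfrac12+j).
\]
Since $A_0>3\theta s$, we have $R_1=1+(A_0-\theta s)/C_0>1$. Next,
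\[
C_1R_2=(C_1-\theta s)R_1+A_1(R_1-1).
\]
If $\theta s\leq C_1$ this is positive. Otherwise $\theta s>3$, so that
\[
A_0-\theta s>2\theta s+s+\tfrac\theta2>\tfrac12C_0 .
\]
Then $R_1>\frac32$, and $A_1(R_1-1)>3\theta s\cdot\frac13R_1=\theta sR_1$. In either case $R_2>0$.

The first three poles thus have residues of the same sign. Hence the real function $J$ vanishes in each of the intervals $(\sigma+1,\sigma+2)$ and $(\sigma+2,\sigma+3)$.
\end{proof}

The next proof compares $|J(\kappa+1)|$ with $|J(\kappa)|$. This device is used in \cite{BCKV} to prove that zeros lie on a line; here it serves the opposite purpose.

\begin{lem}\label{poly}
Suppose that $\theta$ or $s$ is an integer, and that neither equals $1$. Then $J$ is a polynomial whose zeros do not all lie on one vertical line.
\end{lem}

\begin{proof}
The degree $m$ of $J$ is the smallest integer among $\theta$ and $s$, so $m\geq2$.

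If $m=2$, then $J=1+2\theta\kappa+t_2\kappa(\kappa+1)$ with $t_2=\frac23\theta(\theta-1)\frac{s-1}{s+1}\neq0$. Its discriminant is $(2\theta+t_2)^2-4t_2$, which is positive if $t_2<0$. If $t_2>0$ then $\theta>1$, because one of $\theta,s$ equals $2$. The discriminant is then at least $8\theta t_2-4t_2>0$. So $J$ has two distinct real zeros.

Now let $m\geq3$, and suppose that all zeros lie on $\Re\kappa=\kappa_0$. Put $\kappa^*=2\kappa_0-\kappa$. Since $J$ is real, $J(\kappa^*)=(-1)^mJ(\kappa)$. The polynomial $D(\kappa)=J(\kappa+1)-J(\kappa)$ has degree $m-1\geq2$. Comparing linear factors shows that $|J(\kappa+1)|=|J(\kappa)|$ only when $\Re\kappa=\kappa_0-\frac12$. So all zeros of $D$ lie on that line, and $D(\kappa)$ and $D(\kappa-1)$ are coprime.

Equation \eqref{diffJ} at $\kappa$ and at $\kappa^*$ reads
\begin{align*}
C(\kappa)D(\kappa)-A(\kappa)D(\kappa-1)&=-\theta sJ(\kappa),\\
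A(\kappa^*)D(\kappa)-C(\kappa^*)D(\kappa-1)&=-\theta sJ(\kappa).
\end{align*}
Subtracting, we see that $D(\kappa-1)$ divides $C(\kappa)-A(\kappa^*)$. The latter has degree at most $1$, so it vanishes identically. The roots of $C$ and the roots of $A$ are then the same distance apart, that is, $|\sigma|=|s-\frac12|$. This is impossible, since
\[
\sigma-(s-\tfrac12)=s+\theta>0,\qquad\sigma+(s-\tfrac12)=3s+\theta-1>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(ii) and (iii)]
Non-real $s$ was treated at the start of this section. For real $s$ with $\theta\neq1$ and $s\neq1$, part (ii) follows from Lemmas \ref{Ntwo}, \ref{nonpoly} and \ref{poly}.

If neither $\theta$ nor $s$ is an integer, then $\mathsf J_2$ has a pole by Lemma \ref{nonpoly}, so it is not a polynomial. Conversely, $g_n$ is a trigonometric polynomial by \eqref{fN} if $\theta$ is an integer, and by \eqref{rotation} if $s$ is an integer. Being even and $\pi$-periodic, it is a polynomial in $\sin^2u=x^2/T(x)$. Then $\mathsf J_N$ is a polynomial by \eqref{beta}.
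\end{proof}

\end{document}
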